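# A short proof that analytic quantum dynamics has a dilation that can be dynamically decoupled

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burgarth, Facchi and Hillier proved that every analytic family of finite-dimensional quantum channels starting at the identity has an autonomous unitary dilation for which dynamical decoupling works. We give a short, self-contained proof. The dilation is a translation group conjugated by an explicit reflection, and decoupling follows from one integration by parts. The same computation bounds the error for every ordering of the pulses. A variant replaces analyticity by $C^{1,1}$ regularity.

## 1. The theorem and its history

### Setting

Let $\mathcal H=\mathbb C^d$. A *channel family* is a continuous family $(\Phi_t)_{t\ge0}$ of unital completely positive maps on $B(\mathcal H)$ with $\Phi_0=\mathrm{id}$. It is *analytic* if it extends holomorphically to a neighbourhood of $[0,\infty)$. Every quantum dynamical semigroup on $B(\mathcal H)$ is an example. We identify $A\in B(\mathcal H)$ with $1\otimes A$ whenever an environment is present.

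As in [BFH], an *autonomous unitary dilation* consists of a C\*-algebra $\mathcal B\subset B(\mathcal H_e)$, a state $\omega$ on $\mathcal B$ (not necessarily normal), and a one-parameter unitary group $U(t)$ on $\mathcal H_e\otimes\mathcal H$ such that

$$(\omega\otimes\varrho)\big(U(t)^*AU(t)\big)=\varrho(\Phi_t(A))\tag{1}$$

for all $t\ge0$, all $A\in B(\mathcal H)$ and all states $\varrho$ on $B(\mathcal H)$.

A *decoupling set* is a finite set $V$ of unitaries on $\mathcal H$ such that

$$\frac1{|V|}\sum_{v\in V}vAv^*=\frac{\operatorname{tr}A}{d}\,1\qquad(A\in B(\mathcal H)).\tag{2}$$

A *decoupling cycle* is a sequence $\mathbf v=(v_1,\dots,v_n)$ in $V$ that contains each element of $V$ equally often. The pulsed evolution and its error are

$$U_{\mathbf v}(t)=v_nU(t/n)v_n^*\cdots v_1U(t/n)v_1^*,$$

$$E(\mathbf v,t)=\sup_{\varrho,\ \|A\|\le1}\big|(\omega\otimes\varrho)\big(U_{\mathbf v}(t)^*AU_{\mathbf v}(t)\big)-\varrho(A)\big|.$$

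We measure how evenly a cycle is ordered by its *imbalance*

$$\Delta(\mathbf v)=\frac1n\max_{k\le n,\ v\in V}\Big|\#\{j\le k:v_j=v\}-\frac{k}{|V|}\Big|.$$

If $\mathbf v$ is a concatenation of decoupling cycles of length at most $q$, then $\Delta(\mathbf v)\le q/n$.

**Theorem 1.** *Every analytic channel family has a strongly continuous autonomous unitary dilation, on a separable Hilbert space, with the following property. For every decoupling set $V$ and every $t>0$ there is a constant $c$ such that, for every decoupling cycle $\mathbf v$,*

$$E(\mathbf v,t)\le c\sqrt{\Delta(\mathbf v)}.$$

*In particular, dynamical decoupling works: if $\mathbf v$ consists of $m$ decoupling cycles of any common length $q$, each in any order, then $E(\mathbf v,t)\le c/\sqrt m$.*

This contains the main theorem of [BFH] (Theorem 4.4) and the rate $n^{-1/2}$ of their Corollary 4.5.

One point of wording needs comment. Definition 4.3 of [BFH] asks for a small error for "every decoupling cycle of length $n$", while the proof there treats $m$ repetitions of a cycle of length $q$. Theorem 1 covers all such repetitions. Some restriction on the order is necessary: Section 4 shows that with arbitrary orderings the convergence can fail for every dilation.

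### Previous work

Dive, Mintert and Burgarth [DMB] obtained time-dependent unitary dilations of analytic families by diagonalising the Choi matrix analytically; see [M] for a recent account. Burgarth, Facchi and Hillier [BFH] combined this with Howland's clock [H] and proved decoupling. Vom Ende [E1] gave another way to complete a curve of isometries to a curve of unitaries, by solving a differential equation, and constructed approximate dilations of Lipschitz families. I know of no proof of the decoupling theorem other than that of [BFH].

### What is new

The main contribution is the proof in Section 2. It keeps the clock and its point state from [BFH] and replaces the other steps.

| Task | In [BFH] | Here |
|---|---|---|
| Regular Kraus operators | Rellich–Kato analytic diagonalisation, with separate expansions at $t=0$ | Cholesky elimination in the variable $\sqrt t$ |
| Unitary completion | Local frames, smooth patching and Gram–Schmidt | One $2\times2$ block matrix |
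| Decoupling | Step-function approximation, four propagators, a cited stability estimate, and the decoupling theorem of [ABFH] | One identity, (7) |
| Rate | A further second-order expansion | The same identity |

The bound for all orderings and the extension to $C^{1,1}$ families in Section 3 also appear to be new.

The individual tools are known. Passing from a factorised Choi matrix to Kraus operators is due to Choi [C], and Dahya [D] uses Cholesky factorisation to obtain canonical dilations of completely positive maps. The block matrix is, up to a sign, that of Hellwig and Kraus [HK]; see [E2, Appendix A]. Integration by parts is a standard averaging device, applied to decoupling in [BFGY]. We apply it to a system observable, so the averaged Hamiltonian drops out and its dynamics never has to be constructed.

## 2. Proof of Theorem 1

**Lemma.** *If $P:\mathbb R\to M_N(\mathbb C)$ is real-analytic and positive semidefinite, then $P=F^*F$ for a real-analytic $F:\mathbb R\to M_N(\mathbb C)$.*

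*Proof.* We use induction on $N$, the case $N=0$ being empty. Write $P=\begin{pmatrix}p&a\\a^*&P_1\end{pmatrix}$ with $p$ scalar. Cauchy–Schwarz gives $a^*a\le pP_1$.

If $p\equiv0$, then $a\equiv0$, and we put $f=0$ and $z=0$. Otherwise the zeros of $p$ are isolated and of even order. Changing the sign of $\sqrt p$ across each zero of order $2 \bmod 4$ gives a real analytic $f$ with $f^2=p$. The row $z=a/f$ satisfies $z^*z\le P_1$, so it is locally bounded and its singularities are removable.

In both cases $P_1-z^*z$ is analytic and positive semidefinite, so it equals $F_1^*F_1$ by induction. Take $F=\begin{pmatrix}f&z\\0&F_1\end{pmatrix}$. ∎

### Step 1. A curve of reflections

Let $e_j$ be the standard basis of $\mathcal H$ and $e_{ij}$ the matrix units. By complete positivity, the Choi matrix $C(x)=\sum_{i,j}e_{ij}\otimes\Phi_x(e_{ij})$ is positive semidefinite. Apply the Lemma to $P(s)=C(s^2)$ and put $Q(x)=F(\sqrt x)$, so that $Q^*Q=C$. Define $S(x):\mathcal H\to\mathcal H^{\otimes2}\otimes\mathcal H$ by

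$$S(x)\psi=\sum_j\big(Q(x)(e_j\otimes\psi)\big)\otimes e_j .$$

Then $\langle S\phi,e_{ij}S\psi\rangle=\langle e_i\otimes\phi,\,C(e_j\otimes\psi)\rangle$, which says that $S(x)^*AS(x)=\Phi_x(A)$. In particular $S(x)$ is an isometry.

At $x=0$ we have $C(0)=|\Omega\rangle\langle\Omega|$ with $\Omega=\sum_je_j\otimes e_j$. Hence $Q(0)=|\eta\rangle\langle\Omega|$ for a unit vector $\eta$, and $S(0)\psi=\eta\otimes\psi$.

Let $\mathcal K=\mathbb C\oplus\mathcal H^{\otimes2}$. On $\mathcal K\otimes\mathcal H=\mathcal H\oplus(\mathcal H^{\otimes2}\otimes\mathcal H)$ put

$$R(x)=\begin{pmatrix}0&S(x)^*\\S(x)&1-S(x)S(x)^*\end{pmatrix},\qquad R(-x)=R(x)\qquad(x\ge0).$$

Then $R=R^*$, $R^2=1$, and $R(x)$ exchanges $\psi\oplus0$ with $0\oplus S(x)\psi$. Therefore

$$R(x)R(0)(\eta\otimes\psi)=0\oplus S(x)\psi\qquad(x\ge 0).\tag{3}$$

### Step 2. The dilation

Let $\mathcal H_e=L^2(\mathbb R;\mathcal K)$. Let $\mathcal B$ be the algebra of bounded continuous functions $\mathbb R\to B(\mathcal K)$, acting by multiplication, with the state $\omega(f)=\langle\eta,f(0)\eta\rangle$. On $\mathcal H_e\otimes\mathcal H=L^2(\mathbb R;\mathcal K\otimes\mathcal H)$, let $\mathbf R$ be multiplication by $R$, let $(T_t\xi)(y)=\xi(y-t)$, and set

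$$U(t)=\mathbf R\,T_t\,\mathbf R .$$

This is a strongly continuous unitary group, because it is unitarily conjugate to $T_t$. Explicitly, $(U(t)\xi)(y+t)=R(y+t)R(y)\xi(y)$.

Put $t_k=kt/n$. For any unitaries $v_1,\dots,v_n$ on $\mathcal H$, iteration gives $(U_{\mathbf v}(t)\xi)(y+t)=M(y)\xi(y)$, where

$$M(y)=v_nR(y+t_n)R(y+t_{n-1})v_n^*\cdots v_1R(y+t_1)R(y)v_1^* .$$

So $U_{\mathbf v}(t)^*AU_{\mathbf v}(t)$ is multiplication by the bounded continuous function $M^*AM$. It lies in $\mathcal B\otimes B(\mathcal H)$, and

$$(\omega\otimes\varrho)\big(U_{\mathbf v}(t)^*AU_{\mathbf v}(t)\big)=\big(\langle\eta,\cdot\,\eta\rangle\otimes\varrho\big)\big(M(0)^*AM(0)\big).\tag{4}$$

For $n=1$ and $v_1=1$, (3) shows that the right side is $\varrho(S(t)^*AS(t))=\varrho(\Phi_t(A))$. This proves (1).

### Step 3. Decoupling

Fix $t>0$, a decoupling cycle $\mathbf v$ of imbalance $\Delta$, and $A\in B(\mathcal H)$ with $\|A\|\le1$.

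For $x>0$ let $G=R'R$. It is skew-adjoint because $R=R^*$ and $R^2=1$. Since $R(x)$ is an analytic function of $\sqrt x$, we have $G(x)=g(\sqrt x)/\sqrt x$ with $g$ analytic on $\mathbb R$. Hence there is a constant $c_0$, depending only on $\Phi$ and $t$, such that

$$4\|G(x)\|^2+2\|G'(x)\|\le c_0\,x^{-3/2}\qquad(0<x\le t).\tag{5}$$

Put $W(0)=1$, and for $t_{k-1}<x\le t_k$ put

$$u(x)=v_k,\qquad W(x)=v_kR(x)R(t_{k-1})v_k^*\,W(t_{k-1}).$$

Then $W$ is continuous and unitary, and $W(t)=M(0)$. Away from the points $t_k$ it satisfies $W'=\tilde GW$, where $\tilde G=uGu^*$. By (4), it suffices to bound $\|W(t)^*AW(t)-A\|$.

Let $b_v(x)$ be the excess time spent at $v$ up to time $x$, and define $B$ and $D$ by

$$b_v(x)=\int_0^x\Big(\mathbf 1_{\{u(y)=v\}}-\frac1{|V|}\Big)dy,\qquad B=\sum_{v\in V}b_v\,vGv^*,\qquad D=\sum_{v\in V}b_v\,vG'v^* .$$

The function $b_v$ is linear between consecutive $t_k$, with slope at most $1$ in modulus, and $|b_v(t_k)|\le t\Delta$. Hence $|b_v(x)|\le\min(x,t\Delta)$. In particular $B(x)=O(\sqrt x)$ as $x\downarrow0$. Also $B(t)=0$, because $\mathbf v$ is a decoupling cycle.

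Now $B'=\tilde G-\frac1{|V|}\sum_vvGv^*+D$. By (2) the middle term lies in $B(\mathcal K)\otimes1$, so it commutes with $A$. Thus $[A,B]'=[A,\tilde G]+[A,D]$. Since $(W^*XW)'=W^*([X,\tilde G]+X')W$ for any differentiable $X$, away from the $t_k$ we get

$$\big(W^*(A-[A,B])W\big)'=-W^*\big(\big[[A,B],\tilde G\big]+[A,D]\big)W.\tag{6}$$

The function being differentiated is continuous, and $B$ vanishes at both ends of $[0,t]$. Integrating gives

$$W(t)^*AW(t)-A=-\int_0^tW^*\big(\big[[A,B],\tilde G\big]+[A,D]\big)W\,dx.\tag{7}$$

Taking norms,

$$E(\mathbf v,t)\le|V|\int_0^t\min(x,t\Delta)\,\big(4\|G\|^2+2\|G'\|\big)\,dx.\tag{8}$$

By (5), the right side is at most $c_0|V|\int_0^\infty\min(x,t\Delta)\,x^{-3/2}dx=4c_0|V|\sqrt{t\Delta}$. This proves Theorem 1. ∎

## 3. Two by-products

Nothing in this section or the next is needed for Theorem 1.

### The faster rate

Corollary 4.5 of [BFH] also gives the rate $1/n$ when $\Phi_0'=i[K,\cdot\,]$ for a self-adjoint $K$. This follows from (8) as well.

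In that case $C'(0)=i\big[1\otimes K,|\Omega\rangle\langle\Omega|\big]$. For $\xi\perp\Omega$ we get $\|F(s)\xi\|^2=\langle\xi,C(s^2)\xi\rangle=O(s^4)$, so $F'(0)\xi=0$. The first column of $F$ is $(f,0,\dots,0)^T$ with $f(s)^2=1+O(s^2)$, so $F'(0)$ also kills $e_1\otimes e_1\notin\Omega^\perp$. Hence $F'(0)=0$ and $g(0)=0$. Then $G$ is bounded, $G'=O(x^{-1/2})$, and (8) gives $E(\mathbf v,t)=O(\Delta(\mathbf v))$.

### Beyond analyticity

Remark 4.7(iv) of [BFH] asks for a dilation method beyond the analytic case. Steps 1 and 2 use only that $Q$ is continuous and $Q^*Q=C$. We may therefore take $Q=C^{1/2}$.

**Theorem 2.** *With $Q=C^{1/2}$, Steps 1 and 2 give a strongly continuous autonomous unitary dilation of any channel family. If $\Phi$ has a locally Lipschitz derivative on $[0,\infty)$, then for each $V$ and $t$ we have $E(\mathbf v,t)\to0$ as $\Delta(\mathbf v)\to0$.*

*Proof.* The first claim follows from continuity of the matrix square root.

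For the second, put $P(s)=C(s^2)$. Then $P'$ is locally Lipschitz on $\mathbb R$, and $0\le P\le d$ because $\operatorname{tr}C=d$. We first show that $P^{1/2}$ is locally Lipschitz. This fact goes back to Freidlin [F] and Phillips–Sarason [PS]; here is a proof.

Fix $r>0$, and let $L$ be a Lipschitz constant of $P'$ on $|s|\le r+2\sqrt{d+1}$. For $0<\varepsilon\le1$, the function $J=(P+\varepsilon)^{1/2}$ is $C^1$ and satisfies $JJ'+J'J=P'$. Fix $|s|\le r$ and work in an orthonormal eigenbasis of $J(s)$, with eigenvalues $\mu_i\in(0,\sqrt{d+1}]$. Given $i,j$, put $h=\mu_i+\mu_j$, so that $hJ'_{ij}=P'_{ij}$. Taylor's formula gives

$$0\le P(s\pm h)\le J(s)^2\pm hP'(s)+Lh^2 .$$

Compress this to the span of the $i$th and $j$th eigenvectors, where $J(s)^2\le h^2$. The compression of $P'(s)$ then has norm at most $(1+L)h$, so $|J'_{ij}|\le1+L$. Thus $\|J'\|\le d^2(1+L)$ on $[-r,r]$. Letting $\varepsilon\to0$ shows that $P^{1/2}$ is Lipschitz there.

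It follows that $Q(x)=P(\sqrt x)^{1/2}$ is absolutely continuous on $[0,t]$. So are $R$ and $W$. Moreover $G=R'R$ is integrable, and $W'=\tilde GW$ almost everywhere.

Repeat Step 3, defining $B$ and $D$ with an arbitrary matrix function $G_1\in C^1[0,t]$ in place of $G$. The right side of (6) acquires the extra term $W^*[A,u(G-G_1)u^*]W$. Hence

$$E(\mathbf v,t)\le2\int_0^t\|G-G_1\|\,dx+|V|\,t\,\Delta(\mathbf v)\int_0^t\big(4\|G_1\|\|G\|+2\|G_1'\|\big)\,dx .$$

Choose $G_1$ close to $G$ in $L^1$, and then let $\Delta(\mathbf v)\to0$. ∎

## 4. The order of the pulses cannot be arbitrary

**Proposition 3.** *Let $d=2$, let $V=\{1,X,Y,Z\}$ be the Pauli matrices, and let $\Phi_t(A)=w_t^*Aw_t$ with $w_t=e^{-it^2Z}$. For every autonomous unitary dilation and every positive multiple $n$ of $4$, some decoupling cycle $\mathbf v$ of length $n$ has $E(\mathbf v,\sqrt\pi)=2$.*

*Proof.* Extend $\omega$ to a state on $B(\mathcal H_e)$ and pass to its GNS representation. We may then assume that $\omega$ is given by a unit vector $\eta_0$.

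For a unit vector $\psi$, (1) says that the reduced state of $U(t)(\eta_0\otimes\psi)$ is the pure state $w_t\psi$. So $U(t)(\eta_0\otimes\psi)=\eta_t\otimes w_t\psi$, and by linearity $\eta_t$ does not depend on $\psi$. The group law gives $U(t-s)(\eta_s\otimes\psi)=\eta_t\otimes w_tw_s^*\psi$. Therefore

$$U_{\mathbf v}(t)(\eta_0\otimes\psi)=\eta_t\otimes\big(v_nw_{t_n}w_{t_{n-1}}^*v_n^*\cdots v_1w_{t_1}w_{t_0}^*v_1^*\big)\psi .$$

Use $1$ and $Z$ in the first half of the cycle, and $X$ and $Y$ in the second half. The product in brackets is then $e^{3it^2Z/4}e^{-it^2Z/4}=e^{it^2Z/2}$. At $t=\sqrt\pi$ this equals $iZ$, which sends $(1,1)/\sqrt2$ to an orthogonal vector. ∎

Thus no bound tending to zero can depend on the length $n$ alone. This is why Theorem 1 is stated in terms of the imbalance.
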